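\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[$\dbar$-Integration in arbitrary varieties]
{An explicit $\dbar$-integration formula with optimal estimates for arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W05, 32A26, 32C15}
\keywords{Cauchy-Riemann equations, H\"older estimates, $L^p$-estimates, multiplicity, Lipschitz normal embedding}

\begin{document}
\begin{abstract}
Let $\Sigma$ be a subvariety of $\cc^n$ of pure dimension $d\geq2$ with arbitrary singularities. We give an explicit formula for solving $\lambda=\dbar g$ on the regular part of $\Sigma$, where $\lambda$ is a bounded $\dbar$-closed $(0,1)$-form with compact support. It extends the formula of Ruppenthal and Zeron for weighted homogeneous varieties. If the multiplicities are at most $\nu\geq2$, the solution is H\"older continuous for the inner metric with exponent $1/\nu$, and this exponent is optimal. The solution is log-Lipschitz on Lipschitz normally embedded varieties, and its best exponent at the rational double points of type $D$ and $E$ is $3/4$. We also obtain $L^p$-estimates, for $p\geq2$, with the full Sobolev gain and with constants independent of $\Sigma$.
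\end{abstract}

\maketitle
\section{Introduction}

On a complex manifold, uniform and H\"older estimates for the $\dbar$-equation are usually read off from an integral formula. On a singular variety the known kernels degenerate along the singular set, and such estimates have been obtained for one class of singularities at a time.

Forn{\ae}ss and Gavosto \cite{FG} treated some model varieties as branched coverings, and Acosta and Zeron \cite{AZ} treated simple surface singularities as quotients. The Koppelman formulas of Andersson and Samuelsson \cite{AS} exist on every variety. They have led to $L^p$ and H\"older estimates on cones over smooth complete intersections of low degree \cite{LR} and at rational double points \cite{ALRSW}. For a bounded $\dbar$-closed form $\lambda=\sum_kf_kd\overline{z_k}$ with compact support, Ruppenthal and Zeron \cite{RZ1} found the solution
\begin{equation}\label{rz}
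\sum_{k=1}^n\frac{\beta_k}{2\pi i}\int_{w\in\cc}f_k(w^\beta*z)\,
\frac{\overline{w^{\beta_k}z_k}\;dw\wedge d\overline w}{\overline w\,(w-1)}
\end{equation}
on any weighted homogeneous variety, that is, any algebraic variety invariant under an action $w^\beta*z=(w^{\beta_1}z_1,\dots,w^{\beta_n}z_n)$ with integers $\beta_k\geq1$. They proved H\"older estimates of every exponent $\theta<1$ on cones with an isolated singularity, and $L^2$-estimates for a modified operator on all cones. Ruppenthal \cite{Ru1} later showed, by resolution of singularities, that a bounded solution exists without any homogeneity. That result gives neither a formula nor a H\"older exponent.

The aim of this paper is to remove the homogeneity, and all restrictions on the singular set, from both the formula and the estimates, and to find the optimal form of the estimates in this generality.

We fix the following notation. The set $\Omega$ is $\cc^n$ or a ball centered at the origin, $B_r(z)$ is the open ball with center $z$ and radius $r$, and $B_R=B_R(0)\Subset\Omega$. The variety $\Sigma$ is a closed analytic subset of $\Omega$ of pure dimension $d\geq2$. (Irreducible components can be treated separately, and for curves the problem is classical after normalization.) Its regular part $\Sigma^*$ carries the Euclidean metric, so that $|du|^2=|\partial u|^2+|\dbar u|^2$, and $\|\cdot\|_p$ is the corresponding $L^p$-norm. Derivatives are taken in the sense of distributions on $\Sigma^*$.

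\begin{definition}\label{pres}
A \textbf{presentation} of $\Sigma$ over $B_R$ consists of an open set $W\subset\Sigma$ containing $\Sigma\cap\overline{B_R}$, a finite proper holomorphic map $\pi=(\pi_1,\pi')$ from $W$ onto $\cc\times\cc^{d-1}$ or onto a polydisc in it, and a linear form $h$ which separates the points $\zeta_1(x),\dots,\zeta_N(x)$ of the generic fibre $\pi^{-1}(x)$. We put
$$P(x,T):=\prod_{j=1}^N\big(T-h(\zeta_j(x))\big).$$
\end{definition}

Presentations always exist. For an algebraic variety one takes $W=\Sigma$ and a generic linear projection, and $P$ is then a polynomial. In general one takes for $W$ a special analytic polyhedron in the sense of Bishop; see \cite{Bi} or \cite[Ch.~VII]{GR}.

\begin{theorem}[\textbf{Main}]\label{main}
Let $\lambda$ be a bounded measurable $(0,1)$-form on $\Sigma^*$ which is $\dbar$-closed and vanishes outside $\overline{B_R}$. Given a presentation, the following integral over the curve $W_z=\{\zeta\in W:\pi'(\zeta)=\pi'(z)\}$ converges for almost all $z\in W$:
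\begin{equation}\label{formula}
g(z):=\frac1{2\pi i}\int_{\zeta\in W_z}
\frac{P(\pi(z),h(\zeta))}{\partial_TP(\pi(z),h(z))\,(h(\zeta)-h(z))}\,
\frac{d\pi_1(\zeta)\wedge\lambda(\zeta)}{\pi_1(\zeta)-\pi_1(z)}.
\end{equation}
Put $g=0$ outside $W$. Then $g$ agrees almost everywhere with a bounded continuous function on $\Sigma^*$ which vanishes outside $\overline{B_R}$, and it is the unique solution of $\lambda=\dbar g$ with compact support in $\Sigma$. If $\Sigma$ is weighted homogeneous, $g$ equals \eqref{rz} almost everywhere.
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{section:main}, and we always use the continuous representative of $g$. (The value $0$ of \eqref{rz} at $z=0$ need not be its limit there, as one sees by taking for $g$ a cut-off function.) The proof is short, since it uses the existence theorem of \cite{Ru1}. Most of the work lies in the estimates, which cannot be obtained by taking absolute values in \eqref{formula}. For $Y\subset\cc^n$, let $\dist_Y(z,w)$ be the infimum of the lengths of the curves joining $z$ and $w$ in $Y$.

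\begin{definition}\label{index}
An analytic germ $(X,a)$ is (Lipschitz) \textbf{normally embedded} if $\dist_X(z,w)\leq C\|z-w\|$ for all $z,w\in X$ near $a$. Given an integer $\nu\geq1$, we say that $\Sigma$ has \textbf{index at most} $\nu$ at $a$ if $(\Sigma,a)$ is a finite union of germs of pure dimension $d$, each of which has multiplicity at most $\nu$ or is normally embedded.
\end{definition}

The largest multiplicity of $\Sigma$ on $\overline{B_R}$ is always an admissible value of $\nu$ in the next theorem.

\begin{theorem}[\textbf{H\"older}]\label{hoelder}
In the situation of Theorem~\ref{main}, suppose that $\Sigma$ has index at most $\nu$ at all points of $\Sigma\cap\overline{B_R}$. Let $2d<p\leq\infty$ and $\alpha=1-2d/p$, and put
$$\omega(r):=\begin{cases}r^{\min\{\alpha,1/\nu\}}&\text{if }\alpha\neq1/\nu,\\
r^{\alpha}\,[\log(e+1/r)]^{1-1/p}&\text{if }\alpha=1/\nu.\end{cases}$$
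Then, for all $z,w\in\Sigma^*$,
\begin{equation}\label{mod}
|g(z)-g(w)|\leq C_\Sigma(R,p)\cdot\omega\big(\dist_{\Sigma^*}(z,w)\big)\cdot\|\lambda\|_p.
\end{equation}
If $\Sigma$ is locally irreducible, $g$ extends continuously to $\Sigma$ and \eqref{mod} holds there with $\dist_\Sigma$. For all $d$, $\nu$ and $p$ there is a weighted homogeneous hypersurface of multiplicity $\nu$ on which $\omega$ cannot be replaced by any modulus that is $o(\omega)$.
\end{theorem}

For $p=\infty$ the modulus is $r^{1/\nu}$ if $\nu\geq2$, and $r\log(e+1/r)$ if $\nu=1$. A cone with an isolated singularity has index one, since it is a finite union of cones over connected compact manifolds. So Theorem~\ref{hoelder} sharpens the H\"older estimate of \cite{RZ1}. Further varieties of index one are the surfaces of type $A_k$ \cite{NPP} and the varieties of matrices of bounded rank \cite{KPR}. For the Euclidean distance, normal embedding is exactly what is needed.

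\begin{theorem}[\textbf{Normal Embedding}]\label{lne}
If $\Sigma$ is locally irreducible, the following are equivalent.
\begin{enumerate}
\item[(a)] All germs of $\Sigma$ are normally embedded.
\item[(b)] For every $R$ there is $C$ such that the solutions of Theorem~\ref{main} satisfy $|g(z)-g(w)|\leq C\|z-w\|\log(e+\|z-w\|^{-1})\,\|\lambda\|_\infty$.
\item[(c)] For every $R$ and $0<\theta<1$ there is $C$ such that these solutions satisfy $|g(z)-g(w)|\leq C\|z-w\|^\theta\,\|\lambda\|_\infty$.
\end{enumerate}
\end{theorem}

It is proposed in \cite[\S5]{RZ1} to transfer the estimates from cones to weighted homogeneous varieties. The exponents close to $1$ do not survive such a transfer, even for the inner metric and for normal isolated singularities.

\begin{theorem}[\textbf{Rational Double Points}]\label{rdp}
If $\Sigma$ is a surface whose singularities are rational double points, then
$$|g(z)-g(w)|\leq C_\Sigma(R)\cdot\dist_\Sigma(z,w)^{3/4}\cdot\|\lambda\|_\infty.$$
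The exponent $3/4$ cannot be increased if $B_R$ contains a singular point of type $D_k$, $E_6$, $E_7$ or $E_8$.
\end{theorem}

For comparison, the exponents obtained in \cite{ALRSW}, which refer to the Euclidean distance, are smaller than $2/3$, $1/2$, $2/5$ and $2/7$ for these four types. Estimate \eqref{mod} and Theorem~\ref{lne} are proved in Section~\ref{section:hoelder}. Theorem~\ref{rdp} and the optimality of \eqref{mod} are proved in Section~\ref{final}. Finally, the constants in the integral estimates do not depend on the singularities at all.

\begin{theorem}[\textbf{$L^p$-Estimates}]\label{lp}
In the situation of Theorem~\ref{main},
\begin{align}
\|g\|_p&\leq\frac{pR}{\sqrt2\,d}\,\|\lambda\|_p,&&2\leq p<\infty,\label{lp1}\\
\|g\|_{2dp/(2d-p)}&\leq C(d,p)\,\|\lambda\|_p,&&2\leq p<2d,\label{lp2}\\
\|g\|_\infty&\leq C(d,p)\Vol(\Sigma\cap B_R)^{\frac1{2d}-\frac1p}\,\|\lambda\|_p,&&2d<p\leq\infty,\label{lp3}
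\end{align}
where $C(d,p)$ depends only on $d$ and $p$. For each $1\leq p<2$ there is an algebraic variety of dimension $d$ on which neither $\|g\|_p\leq CR\|\lambda\|_p$ nor \eqref{lp2} holds with a constant independent of $R$.
\end{theorem}

This theorem is proved in Section~\ref{section:lp}. Earlier $L^p$-estimates with an arbitrary singular locus were given for cones in \cite{RZ2}. They state no gain of integrability, but they cover all $p\geq1$, all degrees $(0,q)$ and unbounded forms. For $p=2$, solvability with compact support is proved in \cite[Theorem~1.6]{Ru1} for the minimal extension of $\dbar$ on all Stein spaces, and for $\dbar$ in the sense of distributions when the singularities are isolated. By Theorem~\ref{lp}, our operator extends to the $L^p$-closure of the forms in Theorem~\ref{main}. We show in Section~\ref{section:lp} that some such restriction is necessary: on a certain algebraic surface, a $\dbar$-closed $L^2$-form with compact support has no $L^2$-solution near the origin. Thus the $L^2$-theorem of \cite{RZ1} does not hold on all varieties.

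Two questions are not settled here. We do not treat forms of higher degree, and we do not determine the best H\"older exponent of every individual variety.

\section{Proof of Main Theorem}\label{section:main}

We use three standard facts throughout the paper. First, if a bounded function on a complex manifold satisfies $\dbar u=\lambda\in L^1_{loc}$ off a nowhere dense analytic set, the equation holds across that set. Second, $\dbar u\in L^q_{loc}$ implies $u\in W^{1,q}_{loc}$ for $1<q<\infty$. Third, by Lelong's monotonicity formula,
\begin{equation}\label{vol}
\Vol(X\cap B_r(z))\leq Cr^{2d}
\end{equation}
for an analytic set $X$ of pure dimension $d$, locally uniformly in $z$ and for small $r$. We refer to \cite{Ch} for this and for the basic properties of branched coverings.

Ruppenthal \cite[\S4.4]{Ru1} proved the following. On a $(d-1)$-complete Hermitian complex space of pure dimension $d$, every bounded $(0,1)$-form with compact support which is $\dbar$-closed on the regular part equals $\dbar u$ there, for a bounded function $u$ with compact support. This applies to the Stein space $\Sigma$, and $u$ is continuous on $\Sigma^*$.

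The function $u$ is holomorphic on $\Sigma^*\setminus\overline{B_R}$, so its support in $\Sigma\setminus\overline{B_R}$ is a union of irreducible components of that set. If this union were not empty, $\|z\|^2$ would attain a maximum on it, which is impossible. Hence $u$ vanishes outside $\overline{B_R}$. The same argument, applied to a difference of solutions, gives the uniqueness.

We now show that $u=g$ by taking traces, in the spirit of \cite{FG}. Let $\Delta$ be a nowhere dense analytic set off which $\pi$ is an unbranched covering and $h$ separates the fibres. For $0\leq k<N$ the function
$$u_k(x)=\sum_{j=1}^N(h^ku)(\zeta_j(x))$$
is bounded and has compact support. For almost every $x'$, the line $\cc\times\{x'\}$ meets $\Delta$ in a discrete set, and off this set $\dbar u_k(\cdot,x')$ is the trace of the restriction of $h^k\lambda$ to the curve $\{\pi'=x'\}$. That trace is square integrable, since the curve has locally finite area and the $L^2$-norm of a $1$-form on a curve is conformally invariant. So the equation holds on the whole line, and the Cauchy-Pompeiu formula gives
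\begin{equation}\label{trace}
u_k(\pi(z))=\frac1{2\pi i}\int_{W_z}h(\zeta)^k\,\frac{d\pi_1(\zeta)\wedge\lambda(\zeta)}{\pi_1(\zeta)-\pi_1(z)}
\end{equation}
for almost all $z$. The first quotient under the integral in \eqref{formula} is a polynomial of degree $N-1$ in $h(\zeta)$. It equals $1$ at $\zeta=z$ and vanishes at the other points of the fibre through $z$. The corresponding linear combination of the identities \eqref{trace} is therefore $u(z)=g(z)$.

Finally, let $\Sigma$ be weighted homogeneous. For almost every $z$, the function $w\mapsto u(w^\beta*z)$ is bounded, has compact support, and has the $\overline w$-derivative $\sum_k\beta_kf_k(w^\beta*z)\overline{w^{\beta_k-1}z_k}$. The Cauchy-Pompeiu formula at $w=1$ shows that \eqref{rz} equals $u(z)$. This proves Theorem~\ref{main}.

\section{H\"older Estimates}\label{section:hoelder}

The usual elliptic arguments are not available on $\Sigma$, because the scale invariant Poincar\'e inequality can fail there. This is pointed out by Guo, Song and Sturm \cite{GSS}, who use finite projections and lifted segments to estimate distance functions of K\"ahler metrics. We cut $\Sigma$ by curves through a given point, and apply on each curve the Dirichlet growth argument that goes back to Morrey's work on quasiconformal maps \cite{Mo}. The exponent is then governed by the winding numbers of the boundary circles. The curves must be chosen uniformly in the point and at all scales. This is done with the next lemma, which is modelled on Mostowski's regular projections \cite{Ms}.

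\begin{lemma}[\textbf{Gaps}]\label{gaps}
Let $\Phi(q,a,s)$ be holomorphic near the origin of $\cc^l\times\cc^m\times\cc$, and let $\eta>0$. There exist $\delta>0$ and an integer $N$ with the following property. If $\|q\|<\delta$ and $\Phi(q,\cdot,\cdot)\not\equiv0$, there are a ball $U\subset\{\|a\|<\eta\}$ of radius $\delta$ and a union $J$ of at most $N$ intervals $[\tau,2\tau]$ such that
$$\Phi(q,a,s)\neq0\quad\text{for }a\in U,\quad 0<|s|<\delta,\quad|s|\notin J.$$
\end{lemma}

\begin{proof}
Expand a holomorphic germ in some of its variables. By Krull's intersection theorem it lies in the ideal generated by its coefficients, and finitely many of them generate this ideal. Write $\Phi=\sum_k\Phi_k(q,a)s^k$, and let $\Phi_0,\dots,\Phi_K$ generate the ideal of all the $\Phi_k$. Applying the remark to $\sum_{k>K}\Phi_ks^{k-K-1}$, we get
\begin{equation}\label{finite}
\Phi=\sum_{k=0}^K\Phi_k(q,a)\,s^k\,(1+O(s))
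\end{equation}
near the origin. Next write $\Phi_k=\sum_\gamma c_{k\gamma}(q)a^\gamma$. By the same remark, after decreasing $\eta$, there is a finite set $\Gamma$ of multi-indices such that
$$|\Phi_k(q,a)|\leq Cm_k(q),\qquad m_k(q):=\max_{\gamma\in\Gamma}|c_{k\gamma}(q)|,$$
for $k\leq K$ and $\|q\|,\|a\|<\eta$.

Discard the indices with $m_k(q)=0$. The remaining functions $\Phi_k(q,\cdot)/m_k(q)$ are bounded by $C$ and have a Taylor coefficient of modulus one with index in $\Gamma$. So they lie in a fixed compact family of holomorphic functions which does not contain zero, and the same is true of their product. By compactness, the product has modulus at least $c$ on some ball of radius $c$, where $c>0$ does not depend on $q$. On this ball each $|\Phi_k|$ is comparable to $m_k$. If \eqref{finite} vanishes there for a small $s\neq0$, its largest term must be comparable to another term. Hence $|s|$ is within a bounded factor of one of the numbers $(m_j/m_k)^{1/(k-j)}$, $j<k\leq K$.
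\end{proof}

The main step is to show that a solution is close to its value at $z$ on a fixed proportion of every small ball around $z$. We keep the notation $p$, $\alpha$, $\nu$, $\omega$ of Theorem~\ref{hoelder}.

\begin{lemma}[\textbf{Local Estimate}]\label{local}
Let $(X,0)$ be a germ of pure dimension $d$ which has multiplicity at most $\nu$ or is normally embedded. There exist $\rho,C>0$ with the following property. If $u$ is bounded and continuous on $X^*$, vanishes outside $B_\rho$, and $\|\dbar u\|_p\leq1$, then
$$\Vol\{\zeta\in X^*\cap B_{Cr}(z):|u(\zeta)-u(z)|\leq C\omega(r)\}\geq r^{2d}/C$$
for all $z\in X^*\cap B_\rho$ and $0<r<\rho$.
\end{lemma}

\begin{proof}
No constant below depends on $u$, $z$, $r$, or on the parameters $A$ and $v$ of the curves. We first fix a small radius $t_0$, and then take $\rho$ much smaller than $t_0$. Put $t_k=2^{-k}t_0$.

\smallskip
\emph{Step 1: Projections.} We may assume $n>d$. Let $\mu$ be the multiplicity of $X$. Choose unitary coordinates $(x,y)\in\cc^d\times\cc^{n-d}$ such that $\|y\|\leq C\|x\|$ on $X$. For matrices $A$ of Euclidean norm less than a small $\eta<1$, the maps $\pi_A(x,y)=x+Ay$ exhibit $X$ as a $\mu$-sheeted branched covering of a fixed ball. Symmetric polynomials in the points $\zeta_1,\dots,\zeta_\mu$ of the fibre over $x$ are holomorphic in $(A,x)$. Choose a linear form $h$ which separates the generic fibre of $\pi_0$, and put
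$$H(A,x)=\prod_{i<j}\big(h(\zeta_i)-h(\zeta_j)\big)^2,\qquad\Delta_A=\{H(A,\cdot)=0\}.$$
Off $\Delta_A$, the map $\pi_A$ is an unbranched covering of manifolds.

We apply Lemma~\ref{gaps} twice. The first application is to
\begin{equation}\label{first}
H\big(A,\pi_A(z)+s(1,a)\big),\qquad q=(z,A),\quad a\in\cc^{d-1},\quad\|a\|<1.
\end{equation}
It gives a number $\delta_1$, and we decrease $\eta$ and $t_0$ below $\delta_1/2$. The second application, with $q=z$ and $a=A$, is to $\prod_{j,k}(s-\zeta_{j,k}+z_k)$, where $\zeta_{j,k}$ is the $k$-th coordinate of the $j$-th point over $\pi_A(z)$. It gives a ball $U\subset\{\|A\|<\eta\}$ of radius $\delta$ and a union $J$ of $N$ intervals, both depending on $z$, such that, in the maximum norm,
\begin{equation}\label{shells}
\zeta\in X\setminus\{z\},\ A\in U,\ \pi_A(\zeta-z)=0\quad\Longrightarrow\quad|\zeta-z|_\infty\in J\cup[\delta,\infty).
\end{equation}

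Let $U'$ be the concentric ball of radius $\delta/2$, and let $X_A(t)$ be the connected component of $\{\zeta\in X:\|\pi_A(\zeta-z)\|<t\}$ which contains $z$. We claim that there is a constant $L$ with
\begin{equation}\label{diam}
X_A(t)\subset B_{Lt}(z)\qquad\text{for }A\in U',\ 0<t\leq t_0.
\end{equation}
Let $\zeta\in X_A(t)$, and write $\zeta-z=(x,y)$, so that $\|x\|\leq t+\|y\|$. If $|\zeta-z|_\infty\geq L_0t$ with $L_0$ large, then $\|y\|\geq2t/\delta$. The matrix $A'=A-\pi_A(\zeta-z)\,y^*/\|y\|^2$ then lies in $U$ and satisfies $\pi_{A'}(\zeta-z)=0$, so that \eqref{shells} applies. The values of $|\zeta-z|_\infty$ on $X_A(t)$ form an interval containing $0$, and $J$ cannot contain $[L_0t,2^{N+1}L_0t]$. This proves \eqref{diam} once $2^{N+1}L_0t_0<\delta$.

\smallskip
\emph{Step 2: Curves and winding numbers.} From now on we only consider those $A\in U'$ for which $\pi_A$ is locally biholomorphic at $z$ and $H(A,\cdot)\not\equiv0$. This excludes a null set. For a unit vector $v\in\cc^d$ put
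$$Y(t)=\{\zeta\in X_A(t):\pi_A(\zeta-z)=sv\text{ for some }s\in\cc\}.$$
For almost every $v$, the function $s$ makes $Y(t)$ a covering of the disc $|s|<t$ with at most $\mu$ sheets and finitely many branch points. For all but finitely many $t$, its boundary consists of circles which cover $|s|=t$. Let $\kappa(t)\leq\mu$ be the largest of their degrees. We claim that there is a set $S$ of unit vectors, invariant under $v\mapsto e^{i\vartheta}v$ and of measure at least $1/C$, such that
\begin{equation}\label{wind}
\int_{\{t<t_0:\ \kappa(t)>\nu\}}\frac{dt}t\leq C\qquad\text{for almost all }v\in S.
\end{equation}

This is trivial if $\mu\leq\nu$, so let $X$ be normally embedded. Let $U_1$ and $J_1$ be the ball and the union of intervals given by \eqref{first}. We let $S$ consist of the unit vectors proportional to $(1,a)$, with $a$ in the ball concentric with $U_1$ of half its radius. Given a large number $K$, call $t$ \emph{free} if $[t/4,4Kt]\subset(0,t_0)\setminus J_1$. The other $t<t_0$ form a set whose measure for $dt/t$ is bounded in terms of $K$. If $t$ is free, $v\in S$ and $t\leq|s|\leq Kt$, then
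\begin{equation}\label{free}
B_{c|s|}(\pi_A(z)+sv)\cap\Delta_A=\emptyset,
\end{equation}
where $c>0$ does not depend on $K$.

Suppose that $t$ is free and that a boundary circle of $Y(t)$ has degree $m\geq2$. By \eqref{free}, the circle extends to an annulus over $t\leq|s|\leq Kt$, with an injective holomorphic parametrization $\zeta(\sigma)$ such that $s=\sigma^m$. The point $\zeta(\sigma)$ lies in $X_A(2|s|)$, so $(\zeta(\sigma)-z)/\sigma^m$ is bounded by $2L$. By Cauchy's estimates, this function differs from its constant Laurent coefficient by at most $CK^{-1/(2\mu)}$ on the middle circle $|s|=\sqrt K\,t$. There we obtain
$$\|\zeta(\sigma)-\zeta(e^{2\pi i/m}\sigma)\|\leq CK^{-1/(2\mu)}|s|.$$
These two points lie in different sheets over the ball \eqref{free}. Hence every curve joining them in $X$ has length at least $c|s|/2$. This contradicts the normal embedding if $K$ is fixed large enough. So $\kappa(t)=1$ for all free $t$, and \eqref{wind} follows.

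\smallskip
\emph{Step 3: Growth of the Dirichlet integral.} Regard $u$ locally as a function of $s$ on $Y(t)$, and consider the nondecreasing functions
$$D(t)=\int_{Y(t)}|u_s|^2\,dV_\cc(s),\qquad E(t)=\int_{Y(t)}|u_{\overline s}|^2\,dV_\cc(s).$$
We shall see in \eqref{mean} that $E(t_0)<\infty$ for almost all $(A,v)$. By Fubini's theorem and the first two facts of Section~\ref{section:main}, $u$ is then of class $W^{1,2}$ on the normalization of almost every curve $Y(t_0)$. It vanishes near the boundary because $\rho$ is small. Stokes' theorem gives $D(t_0)=E(t_0)$, and for almost all $t$
$$D(t)-E(t)=\frac1{2i}\int_{\partial Y(t)}\overline u\,du.$$
On a boundary circle of degree $m$, write $s=te^{i\vartheta}$ and $u=\sum_kc_ke^{ik\vartheta/m}$. The contribution of this circle is
\begin{equation}\label{fourier}
\pi\sum_kk|c_k|^2\leq\pi\sum_kk^2|c_k|^2=\frac m2\int_0^{2\pi m}|u_\vartheta|^2\,d\vartheta.
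\end{equation}
Since $|u_\vartheta|\leq t|u_s|+t|u_{\overline s}|$, it follows that almost everywhere
\begin{equation}\label{iso}
D\leq E+\frac\kappa2\big(\sqrt{tD'}+\sqrt{tE'}\big)^2.
\end{equation}

Put $\phi=\sqrt D$ and $b=\sqrt E+\sqrt{\mu tE'}$. Then $\phi\leq b+\sqrt{\kappa t\phi\phi'}$, whence $\kappa t\phi\phi'\geq\phi(\phi-2b)$ and $t\phi'\geq\phi/\kappa-2b$. The last inequality is trivial where $\phi=0$. It can be integrated because $\phi$ is nondecreasing, and we get for $t<T\leq t_0$
\begin{equation}\label{ode}
\phi(t)\leq\psi(T)\phi(T)+2\int_t^T\psi(\tau)b(\tau)\frac{d\tau}\tau,\qquad
\psi(\tau)=\exp\Big(-\int_t^\tau\frac{d\sigma}{\sigma\kappa(\sigma)}\Big).
\end{equation}
For $v\in S$ we have $\psi(\tau)\leq C(t/\tau)^{1/\nu}$ by \eqref{wind}. The integral of $b\,d\tau/\tau$ over $[t_{k+1},t_k]$ is at most $C\sqrt{E(t_k)}$ by the Cauchy-Schwarz inequality. Taking $T=t_0$, we conclude that
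\begin{equation}\label{growth}
\sqrt{D(t_j)}\leq C\sum_{k\leq j}(t_j/t_k)^{1/\nu}\sqrt{E(t_k)}.
\end{equation}

\smallskip
\emph{Step 4: Averaging.} We may assume that $r$ is one of the $t_j$. For almost every $v$, the segment $\pi_A(z)+\tau v$, $0<\tau<r$, misses $\Delta_A$. It lifts to a curve $\gamma_v$ in $X^*$ starting at $z$, and $\gamma_v(\tau)\in Y(t)$ for $\tau<t$. The function $u$ is locally absolutely continuous along almost every $\gamma_v$. Let $\ell(v)$ be its variation there. The Cauchy-Schwarz inequality on the annuli $t_{j+1}<|s|<t_j$ gives
\begin{equation}\label{rays}
\int_0^{2\pi}\ell(e^{i\vartheta}v)\,d\vartheta\leq C\sum_{t_j\leq r}\Big(\sqrt{D(t_j)}+\sqrt{E(t_j)}\Big).
\end{equation}
By \eqref{growth}, for $v\in S$ the right side is at most a constant times
$$M(A,v):=\sum_{k\geq0}\min\{1,r/t_k\}^{1/\nu}\sqrt{E(t_k)}.$$

We estimate the integral of $M$ over $A\in U'$ and all unit vectors $v$. If $\zeta(x)$ is a local inverse of $\pi_A$, all singular values of $d\zeta$ are at least $1/2$, so $\|d\zeta\|^2dV_{\cc^d}\leq C\zeta^*dV_X$. Polar coordinates and \eqref{diam} yield
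$$\int E(t)\,dv\leq C\int_{X\cap B_{Lt}(z)}|\dbar u|^2\,\|\pi_A(\zeta-z)\|^{2-2d}\,dV_X(\zeta).$$
Moreover, $\int_{U'}\|x+Ay\|^{2-2d}dA\leq C\|(x,y)\|^{2-2d}$. This is clear if $\|x\|\geq2\|y\|$. Otherwise it holds because the image of $dA$ under $A\mapsto Ay$ has density at most $C\|y\|^{-2d}$ and is carried by a ball of radius $\|y\|$.

Let $N_j$ be the $L^p$-norm of $\dbar u$ on the shell $Lt_{j+1}\leq\|\zeta-z\|<Lt_j$. H\"older's inequality on each shell and \eqref{vol} now give
\begin{equation}\label{mean}
\iint E(t_k)\,dv\,dA\leq C\sum_{j\geq k}t_j^{2\alpha}N_j^2.
\end{equation}
So the integral of $\sqrt{E(t_k)}$ is at most $Ct_k^\alpha n_k$, where $n_k=\sum_{j\geq k}2^{\alpha(k-j)}N_j$. Since $\alpha>0$, the sequence $(n_k)$ has $\ell^p$-norm at most $C$. By H\"older's inequality for sums,
$$\iint M\,dv\,dA\leq C\sum_{k\geq0}\min\{1,r/t_k\}^{1/\nu}\,t_k^\alpha\,n_k\leq C\omega(r).$$
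Indeed, if $\alpha\neq1/\nu$, the coefficients of $n_k$ decrease geometrically away from the largest one, which has size $r^{\min\{\alpha,1/\nu\}}$. If $\alpha=1/\nu$, about $\log(1/r)$ of them equal $r^\alpha$ and the others decrease geometrically.

We can thus fix $A$ with $\int M\,dv\leq C\omega(r)$. Then $\int_S\ell(v)\,dv\leq C\omega(r)$, and so $\ell(v)\leq C\omega(r)$ on a set of directions of measure at least $1/C$. The corresponding curves $\gamma_v$ lie in $B_{Lr}(z)$, and $|u-u(z)|\leq C\omega(r)$ on them. Their images under the Lipschitz map $\pi_A$ fill a set of volume at least $r^{2d}/C$. This proves the lemma.
\end{proof}

We can now prove \eqref{mod}. We use \eqref{lp1} and \eqref{lp3}, whose proofs do not depend on this section. Normalize $\|\lambda\|_p=1$. Let $a\in\Sigma\cap\overline{B_R}$, and let $X$ be one of the germs at $a$ in Definition~\ref{index}. The equation $\dbar g=\lambda$ extends from $X\cap\Sigma^*$ to $X^*$. If $\chi$ is a cut-off function with support in $B_\rho(a)$ and equal to $1$ near $a$, then
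$$\|\dbar(\chi g)\|_p\leq1+C\|g\|_p\leq C.$$
So Lemma~\ref{local} applies to a fixed multiple of $\chi g$.

Consider points of $X^*$ in a ball of small radius $r$ near $a$, at which the values of $g$ are pairwise more than $C'\omega(r)$ apart. If $C'$ is large, the sets which the lemma attaches to these points are disjoint. They lie in one ball of radius $(C+1)r$, so their number is bounded by \eqref{vol}. By the compactness of $\Sigma\cap\overline{B_R}$, there is therefore $r_0>0$ such that
\begin{equation}\label{discs}
g(\Sigma^*\cap B_r(z))\text{ is covered by at most $C$ closed discs of radius }C\omega(r)
\end{equation}
for all $z\in\Sigma$ and $r<r_0$. A curve in $\Sigma^*$ of length less than $r$ which starts at $z$ stays in $B_r(z)$. Its image under $g$ is connected, and so has diameter at most $2C^2\omega(r)$. This proves \eqref{mod} for distances less than $r_0$. For larger distances we use \eqref{lp3}.

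If $\Sigma$ is locally irreducible, each point has arbitrarily small neighborhoods with connected regular part. By \eqref{discs}, $g$ then extends continuously to $\Sigma$, and the same argument applies to curves in $\Sigma$.

The proof is local. It shows that every locally bounded solution of $\dbar g=\lambda\in L^p_{loc}$ has locally the modulus of continuity $\omega$, whether or not $\lambda$ has compact support.

We close this section with the proof of Theorem~\ref{lne}. The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from Theorem~\ref{hoelder} with $\nu=1$ and from \eqref{lp3}. Assume (c), and let $Y=\Sigma\cap\overline{B_\epsilon(a)}$ with $\epsilon$ small. This is a compact connected subanalytic set. Its inner distance is continuous, and by a theorem of Kurdyka and Orro \cite{KO} it is comparable to a subanalytic distance $d_Y$. Let $\chi$ be a cut-off function in $B_\epsilon(a)$ which equals $1$ on $B_{\epsilon/2}(a)$. The functions $\chi\dist_Y(z,\cdot)$ have compact support and uniformly bounded $\dbar$, so (c) applies to them by uniqueness. Hence
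$$m(r):=\sup\{d_Y(z,w):z,w\in\Sigma\cap B_{\epsilon/2}(a),\ \|z-w\|\leq r\}$$
is $O(r^\theta)$ for every $\theta<1$. Being subanalytic, $m(r)$ is asymptotic to $cr^\gamma$ as $r\to0$, for some $c>0$ and some rational $\gamma$. Thus $\gamma\geq1$, which is (a).

\section{$L^p$-Estimates}\label{section:lp}

We prove Theorem~\ref{lp} by combining the identity $\|\partial F\|_2=\|\dbar F\|_2$ with real Sobolev inequalities. In $\cc^n$ this is a familiar device; see for example \cite{Chen}. It works on $\Sigma^*$ because this manifold is both K\"ahler and minimal.

We need the usual cut-off functions at the singular set; compare \cite{Ru2}. Let $f_1,\dots,f_m$ define the singular set near $\overline{B_R}$, with $\sum|f_j|^2<1/e$, and put $\varphi=\log(-\log\sum|f_j|^2)$. The function $-\varphi$ is plurisubharmonic and locally integrable on $\Sigma$, and $-i\partial\dbar\varphi\geq i\partial\varphi\wedge\dbar\varphi$ on $\Sigma^*$. Hence $d\varphi\in L^2(\Sigma\cap B_R)$. The functions $\chi_k=\min\{1,(k-\varphi)_+\}$ vanish near the singular set, increase to $1$ on $\Sigma^*$, and satisfy $\|d\chi_k\|_{L^2(\Sigma\cap B_R)}\to0$.

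Let $b\geq1$, $g_k=\chi_kg$ and $F=|g_k|^{b-1}g_k$. These functions are bounded, lie in $W^{1,2}$, and have compact support in $\Sigma^*$. If $\Theta$ is the K\"ahler form, Stokes' theorem gives
$$0=\int dF\wedge d\overline F\wedge\Theta^{d-1}=b\int|g_k|^{2b-2}\,dg_k\wedge d\overline{g_k}\wedge\Theta^{d-1}.$$
That is, $|g_k|^{b-1}\partial g_k$ and $|g_k|^{b-1}\dbar g_k$ have the same $L^2$-norm. So $f=|g_k|^b$ satisfies
\begin{equation}\label{grad}
\|df\|_2\leq\sqrt2\,b\,\big\||g_k|^{b-1}\dbar g_k\big\|_2\longrightarrow\sqrt2\,b\,\big\||g|^{b-1}\lambda\big\|_2\qquad(k\to\infty),
\end{equation}
where we have used that $g$ is bounded.

The Laplacian of $\|z\|^2$ on $\Sigma^*$ equals $4d$. Integration by parts gives $4d\int f^2\leq4R\int f|df|$, and so $\|f\|_2\leq(R/d)\|df\|_2$. With $b=p/2$, \eqref{grad} and H\"older's inequality yield
$$\|g\|_p^{p/2}\leq\frac{pR}{\sqrt2\,d}\,\|g\|_p^{p/2-1}\|\lambda\|_p,$$
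which is \eqref{lp1}.

Put $q_1=2d/(d-1)$ and $q_2=2p/(p-2)$. By the theorem of Michael and Simon \cite{MS}, compactly supported functions on a minimal submanifold of real dimension $2d>2$ of a Euclidean space satisfy $\|f\|_{q_1}\leq C(d)\|df\|_2$. Therefore
\begin{equation}\label{moser}
\|g\|_{bq_1}^b\leq C(d)\,b\,\big\||g|^{b-1}\big\|_{q_2}\,\|\lambda\|_p.
\end{equation}
For $p=2$ we obtain \eqref{lp2} with $b=1$. For $2<p<2d$ we take $b=p(d-1)/(2d-p)$, so that $bq_1=(b-1)q_2=2dp/(2d-p)$, and \eqref{lp2} follows again.

For $p>2d$ we have $q_2<q_1$, and we use Moser's iteration. After a dilation we may assume that $\Vol(\Sigma\cap B_R)=1$ and $\|\lambda\|_p=1$. Put $m(q)=\max\{1,\|g\|_q\}$. Then \eqref{moser} gives $m(q_1)\leq C$ and $m(bq_1)\leq(Cb)^{1/b}m(bq_2)$. Taking $b=(q_1/q_2)^j$ for $j=1,2,\dots$, we get $\|g\|_\infty\leq C(d,p)$. This is \eqref{lp3}.

\medskip
\noindent\textbf{Failure for $p<2$.} Choose an integer $m\geq2$ with $p(1+1/m)<2$. Put $F=x^{3m}-1$ and $G=y^{3m+3}-1$, and let $Z=\{F^{m+1}=G^m\}\subset\cc^2$. The function $\tau=G/F$ on $Z$ satisfies $\tau^m=F$ and $\tau^{m+1}=G$. It vanishes only at finitely many cusps, where $|\tau|^m$ is comparable to the distance from the cusp, and it grows like $\|(x,y)\|^3$. Thus $1/\tau\in L^p(Z)$.

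Cut off $1/\tau$ at distance $\epsilon$ from the cusps and at distance $k$ from the origin. The resulting function $f_k$ satisfies
$$\|\dbar f_k\|_p^p\leq C\big(\epsilon^{2-p(1+1/m)}+k^{2-4p}\big),$$
so that $\|\dbar f_k\|_p\leq Ck^{-2}$ for a small $\epsilon=\epsilon(k)$. On $\Sigma=Z^d$, the functions $g_k=f_k\otimes\dots\otimes f_k$ have support in $B_{Ck}$ and satisfy $\|\dbar g_k\|_p\leq Ck^{-2}$. They converge pointwise to a function without zeros, so none of their $L^q$-norms tends to zero. This completes the proof of Theorem~\ref{lp}.

\medskip
\noindent\textbf{Failure for unbounded forms.} Now put $F=x^4-s^{12}$ and $G=y^6-s^{18}$, and consider the surface
$$\Sigma=\{(x,y,s,w)\in\cc^4:F^3=G^2,\ w^2=x^6+s^6\}.$$
Again let $\tau=G/F$, so that $\tau^2=F$ and $\tau^3=G$. For small $s\neq0$, the singular points of $\Sigma$ are the zeros of $\tau$, and near them $\Sigma$ is the product of an ordinary cusp and a disc. The part of $\Sigma$ where $|x|<|s|/2$ splits into two pieces $T_\pm$, on which $w=\pm s^3(1+x^6/s^6)^{1/2}$. They are exchanged by the isometry $\iota:w\mapsto-w$.

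Let $\chi$ be a cut-off function in the disc of radius $1/2$, equal to $1$ on the disc of radius $1/4$. Define
$$u=\chi(s)\,\chi(x/s)\,s^2/\tau\ \text{ on }T_+,\qquad u=0\ \text{ elsewhere},\qquad\lambda=\dbar u.$$
The form $\lambda$ is smooth and $\dbar$-closed on $\Sigma^*$, and has compact support in $\Sigma$. Near the origin it vanishes unless $|s|/4\leq|x|\leq|s|/2$. There $|\tau|$ is comparable to $|s|^2$, and so $|\lambda|\leq C/\|(x,y,s,w)\|$. Away from the origin $|\lambda|\leq C/|\tau|$. Hence $\lambda\in L^2$.

Suppose that $\dbar g=\lambda$ on $\Sigma^*$ near the origin, with $g\in L^2$. The function
$$f=\frac{(u-g)-(u-g)\circ\iota}w$$
is holomorphic on $\Sigma^*$ where $w\neq0$. It is also holomorphic where $w=0$ and $s\neq0$, because $(w,s)$ are local coordinates there. Fix a small $\epsilon>0$. For almost every $s$ with $|s|$ much smaller than $\epsilon$, the restriction of $f$ to the curve $\{s=\text{const},\ |x|\leq\epsilon\}$ is square integrable near the cusps. So it has at most simple poles in the local parameter $\tau$, and $\tau f$ is holomorphic on the normalization of the curve. The boundaries of these curves stay in a compact subset of $\Sigma^*\cap\{w\neq0\}$ as $s\to0$. By the maximum principle, $|\tau f|\leq C$ uniformly in $s$.

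On the part of $T_+$ where $|x|<|s|^3$ and $s$ is small, we have $|w|\leq2|s|^3$ and $|\tau|\leq2|s|^6$. Therefore
$$|g-g\circ\iota|=\frac{|s^2-w\tau f|}{|\tau|}\geq\frac1{4|s|^4}.$$
Projecting to the $(x,s)$-plane, we see that the integral of the square of this function is at least $c\int|s|^{-8}|s|^6\,dV_\cc(s)=\infty$. This is a contradiction, so $\lambda$ has no $L^2$-solution near the origin. In particular, the hypothesis of isolated singularities in the second part of \cite[Theorem~1.6]{Ru1} cannot be omitted.

\section{Weighted Homogeneous Estimates}\label{final}

By Theorem~\ref{main}, all the estimates above hold for the integral \eqref{rz} on every weighted homogeneous variety of pure dimension $d\geq2$. We first show that \eqref{mod} is already optimal in this class, and then we prove Theorem~\ref{rdp}.

\medskip
\noindent\textbf{Optimality of the modulus.} Let $\Sigma=\{z_2^\nu=z_1^{\nu+1}\}\subset\cc^{d+1}$, and write $z_1=\tau^\nu$ and $z_2=\tau^{\nu+1}$. Given a large integer $m$, let $I$ be the interval $[0,1]$, $[m-1,m]$ or $[0,m]$, according as $\alpha$ is greater than, less than or equal to $1/\nu$. Let $\varphi(t)$ be the length of $I\cap(-\infty,t]$, and put
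$$g=\tau\,\varphi(-\log\|z\|).$$
This is the solution of Theorem~\ref{main} for the bounded form $\lambda=\dbar g$, with $R=1$. We have $|\lambda|\leq\|z\|^{1/\nu-1}$ where $-\log\|z\|\in I$, and $\lambda=0$ elsewhere. By \eqref{vol}, $\|\lambda\|_p$ is at most $C$, $Ce^{m(\alpha-1/\nu)}$ or $Cm^{1/p}$ in the three cases.

Let $z$ and $w$ be the two points with $\tau=\pm\frac12e^{-m/\nu}$ whose remaining coordinates vanish. Their distance in $\Sigma^*$ is comparable to $e^{-m}$, and $|g(z)-g(w)|=e^{-m/\nu}\varphi(m)$. In each case we get
$$|g(z)-g(w)|\geq c\,\omega(e^{-m})\,\|\lambda\|_p.$$
This completes the proof of Theorem~\ref{hoelder}.

\medskip
\noindent\textbf{Normal isolated singularities.} Let $\Sigma=\{y^\nu=f(x,s)\}\subset\cc^3$ and $k\geq\nu\geq2$. Suppose that for each small $\epsilon>0$ there is a bidisc of radius $c\epsilon$, whose center $(x_0,s_0)$ tends to the origin, on which
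\begin{equation}\label{factor}
f=(x-a(s))\,Q(x,s),\qquad|x-a(s)|\leq C\epsilon,\qquad C^{-1}\epsilon^k\leq|Q|\leq C\epsilon^k,
\end{equation}
with $a$ and $Q$ holomorphic and $a(s_0)=x_0$. Over the bidisc, $s$ and $\tau=y/Q^{1/\nu}$ are coordinates on $\Sigma$, and $\tau^\nu=x-a(s)$. Let $\chi$ be a cut-off function on the bidisc, equal to $1$ on its inner half, with $|d\chi|\leq C/\epsilon$. Then $g=\epsilon^{1-1/\nu}\chi\tau$ satisfies $\|\dbar g\|_\infty\leq C$.

Put $\tau_0=\epsilon^{k/(\nu(\nu-1))}$. The curve $s=s_0$, $0\leq\tau\leq\tau_0$, has length at most $C(\tau_0^\nu+\epsilon^{k/\nu}\tau_0)=2C\epsilon^{k/(\nu-1)}$, which is $o(\epsilon)$. The function $g$ changes by $\epsilon^{1-1/\nu}\tau_0$ along it. So a H\"older estimate of exponent $\theta$ for bounded forms requires
\begin{equation}\label{upper}
\theta\leq\frac1\nu+\frac{(\nu-1)^2}{\nu k}.
\end{equation}

The polynomial $f=x(x^k+s^k)$ satisfies \eqref{factor} with center $(0,\epsilon)$. Letting $k\to\infty$, we see that $1/\nu$ is the best exponent valid for all normal weighted homogeneous surfaces of multiplicity $\nu$.

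The rational double points of type $D$ and $E$ are the surfaces $y^2=f$ with
$$f=x(s^2+x^{m-2})\ \ (m\geq4),\qquad x^3+s^4,\qquad x^3+xs^3,\qquad x^3+s^5.$$
All of them satisfy \eqref{factor} with $k=2$. In the first case the center is $(0,\epsilon)$. In the others $f=\prod_{j=1}^3(x-e_js^\gamma)$, with distinct constants $e_j$ and $\gamma>1$, and the center is $(e_1\epsilon,\epsilon^{1/\gamma})$. Different embeddings of a germ induce equivalent metrics. So \eqref{upper} gives the bound $\theta\leq3/4$ in Theorem~\ref{rdp}.

\medskip
\noindent\textbf{The exponent $3/4$ is attained.} Points of type $A$ are normally embedded \cite{NPP}. So it suffices to prove Lemma~\ref{local}, with $p=\infty$ and with $r^{3/4}$ in place of $\omega(r)$, for an isolated singularity $X=\{y^2=f(x)\}$, where $x\in\cc^2$ and $f$ vanishes to order three. We keep the notation of that proof, with $\mu=2$ and $h=y$. By \eqref{rays} and the last paragraph of Step~4, it is enough to show that
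\begin{equation}\label{goal}
E(t)\leq Ct^2\qquad\text{and}\qquad\phi(t)\leq Ct^{3/4}
\end{equation}
for almost all $A\in U'$ and almost all $v$ in a fixed open set of directions.

Take $v$ near a direction in which $f$ has order three, and take $\eta$ small. Since $H(0,\cdot)=4f$, the Weierstrass preparation theorem writes $H(A,\pi_A(z)+sv)$ as a monic cubic $q(s)$ times a unit, with uniform bounds. The curve over the line $\pi_A(z)+\cc v$ is thus identified with $\{\xi^2=q(s)\}$, and its length element is at most $C(|ds|+|d\xi|)$. In particular its area is uniformly bounded. The monotonicity formula and \eqref{diam} then give $E(t)\leq Ct^2$.

The function $H(A,\cdot)$ is reduced, because $X$ has an isolated singularity. It does not vanish at $\pi_A(z)$, because $\pi_A$ is unramified at $z$. So for almost all $v$ the roots of $q$ are simple and nonzero. Let $\rho_1\leq\rho_2\leq\rho_3$ be their moduli, each replaced by $t_0$ if it is larger than $t_0$. We have
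\begin{equation}\label{roots}
\rho_2\rho_3\leq C\rho_1.
\end{equation}
This is trivial if $2\rho_1>t_0$. Otherwise both points over $s=0$ lie in $X_A(2\rho_1)$, and \eqref{diam} gives $\rho_1\rho_2\rho_3\leq|q(0)|\leq C\rho_1^2$.

For $t>\rho_1$ the curve $Y(t)$ is invariant under $\xi\mapsto-\xi$. Split $u$ into its even and odd parts $u_\pm$, so that $\phi^2=\phi_+^2+\phi_-^2$ and $E=E_++E_-$. Step~3 applies to each part. The even part is a function of $s$, so \eqref{ode} holds for it with $\kappa=1$, and gives $\phi_+(t)\leq Ct\log(1/t)$.

For the odd part, first let $t>2\rho_3$. The boundary of $Y(t)$ is one circle of degree two, on which $u_-=\sum_{k\text{ odd}}c_ke^{ik\vartheta/2}$. The form $ds/\xi$ is holomorphic on the smooth curve $Y(t)$, so Stokes' theorem gives
$$\Big|\int_{\partial Y(t)}u_-\frac{ds}\xi\Big|\leq C\int_{|s|<t}\Big(\frac1{|q|^{1/2}}+\frac{|q'|}{|q|}\Big)dV_\cc\leq Ct^{1/2}.$$
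On the boundary we can write $s=\sigma^2$ and $ds/\xi=2\sigma^{-2}(1+O(\rho_3/t))\,d\sigma$. It follows that
$$|c_1|^2\leq Ct^2+C(\rho_3/t)^2\sum_kk^2|c_k|^2.$$
Now $k\leq k^2/3$ for every odd integer $k\neq1$. Using this in \eqref{fourier}, we obtain \eqref{iso} for $u_-$ with $\kappa$ replaced by $\frac23+C(\rho_3/t)^2$, and with an additional term $Ct^2$. Hence \eqref{ode} holds with $\psi(\tau)\leq C(t/\tau)^{3/2}$ and with $C(b+\tau)$ in place of $b$. This gives $\phi_-(t)\leq Ct$ for $t>2\rho_3$, and by monotonicity for all $t\geq\rho_3$.

For $\rho_2<t<\rho_3$ we have $\kappa=1$, so \eqref{ode} gives $\phi_-(t)\leq Ct\log(2\rho_3/t)$. For $\rho_1<t<\rho_2$ we have $\kappa=2$, and \eqref{ode} and \eqref{roots} give
$$\phi_-(t)\leq C(t\rho_2)^{1/2}\log(2\rho_3/\rho_2)\leq Ct^{1/2}(\rho_2\rho_3)^{1/4}\leq Ct^{3/4}.$$
Thus $\phi(t)\leq Ct^{3/4}$ for $t\geq\rho_1$. Finally, for $t<\rho_1$ we have $\kappa=1$ again, and so
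$$\phi(t)\leq(t/\rho_1)\,\phi(\rho_1)+Ct\log(1/t)\leq Ct^{3/4}.$$
This proves \eqref{goal}, and with it Theorem~\ref{rdp}.

\end{document}
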